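\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\N}{\mathcal{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}

\title{Counting the Outcomes of Tandem Duplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
A tandem duplication places a second copy of a stretch of DNA next to the first. Penso-Dolfin and Greenman showed that if no breakpoint is used twice, $n$ such events can unfold in $\N_n=\prod_{k=1}^n(4^k-(2k+1))$ ways. We remove their hypothesis, and we count the outcomes of the process as well as its histories. Firstly, we count histories with arbitrary breakpoint re-use, both exactly and asymptotically. Secondly, under unique use, we encode histories by riffle shuffles and show that the number of distinct final sequences is asymptotic to $\gamma\N_n$ for a constant $\gamma>0$. Thirdly, we determine the numbers of copy number vectors and of TD-Graphs to within a factor $O(n^{10})$. Both are $2^{n(n+1)/2}(4n/e)^n\,n^{\frac12\log_2n+O(1)}$, which on a logarithmic scale is the square root of $\N_n$. Lastly, we prove that recognizing these copy number vectors is NP-complete.
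\end{abstract}

\section{Introduction}

A tandem duplication (TD) replaces a segment of a chromosome by two consecutive copies of it. Starting from a \emph{reference} of five regions, and underlining the segment about to be copied, two TDs might act as follows:
\[
A\underline{BC}DE\rightarrow AB\underline{CBCD}E\rightarrow ABCBCDCBCDE .
\]
This can be described at several levels of detail. The most detailed is the history itself. Next is the final sequence. A sequencing experiment usually reports less again: the \emph{copy number vector} (CNV), here $[1,3,4,2,1]$, and the \emph{connections} not found in the reference, here $CB$ and $DC$. The CNV and the connections together make up the \emph{TD-Graph}.

Duplication trees for tandem gene arrays were enumerated in \cite{Gascuel}, \cite{Yang}. The model we study is that of Penso-Dolfin and Greenman \cite{PG}. They assume that no breakpoint is used twice, call the resulting histories \emph{evolutions}, and prove that their number is
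\begin{equation}\label{Product}
\N_n=\prod_{k=1}^n\nu_k,\qquad \nu_k=4^k-(2k+1).
\end{equation}
Greenman, Penso-Dolfin and Wu \cite{GPW} later counted evolutions for many other kinds of rearrangement, again assuming unique breakpoint use.

Equation (\ref{Product}) leaves two matters unsettled. Firstly, it excludes histories in which a breakpoint recurs. Secondly, different histories may have the same outcome, so it is only an upper bound on the number of structures that can arise. In \cite{PG} the CNVs and TD-Graphs are counted by computer for $n\le4$, and three problems are posed: to count the CNVs, to count the TD-Graphs, and to decide efficiently whether a given vector is a CNV. Several problems of minimizing the number of duplications have since been proved NP-hard \cite{Qingge}, \cite{LZZ1}, \cite{LZZ2}, but these do not impose unique breakpoint use.

Our counts are collected in Table \ref{Results}, where
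\begin{equation}\label{Q}
Q_n=2^{n(n+1)/2}\left(\frac{4n}{e}\right)^n n^{(\log_2n-1)/2}.
\end{equation}
The third row needs a comment. An evolution is introduced in \cite{PG} as the list of TD-Graphs seen during the process, but (\ref{Product}) counts histories, and the two notions differ. Duplicating the first or the second $C$ of $ABCDBCDE$ gives two histories with one list of graphs. We shall see that the two counts do not even have the same leading order.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|}
\hline
Object & Unique breakpoint use & Re-use allowed\\ \hline\hline
Histories & $\N_n$ \cite{PG} & $\sim\rho\,(\ln2)^{-2n}\N_n$, $\rho\approx0.712$\\ \hline
Final sequences & $\sim\gamma\,\N_n$, $\gamma>0$ & $4^{n^2/2+O(n)}$\\ \hline
Lists of TD-Graphs & $3^{n^2/2+O(n\log n)}$ & $3^{n^2/2+O(n\log n)}$\\ \hline
Final TD-Graphs; CNVs & $\Omega(n^{-10}Q_n)$ and $O(Q_n)$ & $Q_n\,e^{O(n)}$\\ \hline
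\end{tabular}
\caption{Numbers of objects arising from $n$ TDs.}
\label{Results}
\end{table}

We begin by representing an evolution as a series of card shuffles. We then generalize (\ref{Product}) to an exact recursion that allows re-use. The next three sections count sequences, lists of graphs, and finally CNVs and TD-Graphs. We then show that the recognition problem is NP-complete, and close with the questions that remain.

\section{Representation}

The reference is the word $0\,1\cdots N$, whose letters are \emph{regions}. \emph{Breakpoint} $p\in\{1,\dots,N\}$ separates regions $p-1$ and $p$. A TD is a step $UXV\to UXXV$ with $U,X,V$ non-empty. If $X$ begins with region $p$ and finishes with region $q-1$, the TD \emph{uses} $p$ as its \emph{start} and $q$ as its \emph{end}. A \emph{history} is a list of successive TDs, each specified by the position of $X$.

If breakpoint $p$ is never used, regions $p-1$ and $p$ always occur side by side and can be merged. Conversely, any region can be subdivided. A history is \emph{reduced} if it uses every breakpoint. An \emph{evolution} is a reduced history of $n$ TDs with $N=2n$, so that each breakpoint is used exactly once.

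A \emph{connection} of a word is a pair of adjacent letters not of the form $(p-1,p)$. The CNV of a word counts the occurrences of each region, and its TD-Graph is its CNV together with its set of connections. We write $\mathcal S_n$, $\mathcal G_n$ and $\mathcal C_n$ for the numbers of distinct final words, final TD-Graphs and final CNVs of evolutions with $n$ TDs. We write $\mathcal L_n$ for the number of distinct lists formed by the TD-Graphs of the $n+1$ successive words. A star, as in $\N_n^*$ or $\mathcal C_n^*$, denotes the same count over all reduced histories.

\emph{We number TDs backwards in time}, so that TD $n$ is the earliest and TD $1$ the latest. In an evolution, TD $k$ has a start $a_k$ and an end $b_k$, and it creates a new connection, which we call connection $k$. No TD lowers the number of occurrences of a connection. Let $m_k^{(i)}$ be the number of occurrences of connection $k$ just after TD $i$. Thus $m_k^{(k)}=1$, and $m_k^{(i)}=0$ for $i>k$. We put $m_k=m_k^{(1)}$.

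We regard $a_k$ and $b_k$ as a \emph{pair} of \emph{cards}. Both have \emph{weight} $m_k$, and their \emph{values} are $+m_k$ and $-m_k$ respectively. Listed in reference order, the $2n$ cards form a \emph{deck} $D_n$.

\begin{lemma}\label{Jump}
In an evolution, the final copy number of a region is one more than the total value of the cards to its left. The same holds just after TD $i$, with $m_k^{(i)}$ in place of $m_k$.
\end{lemma}
\begin{proof}
Region $0$ occurs once. If $p=a_k$, every occurrence of $p-1$ is followed by $p$, and the other occurrences of $p$ are exactly those entered through connection $k$. So the copy number rises at $a_k$ by the number of occurrences of that connection. Symmetrically, it falls by this amount at $b_k$.
\end{proof}

\begin{definition}
Let $D_k$ be an ordering of the cards of pairs $1,\dots,k$. \emph{Step $k$} discards pair $k$ and sends every other card to a left or a right pile, keeping the order within each pile. The left pile followed by the right pile is $D_{k-1}$. The step is \emph{legal} if $a_k$ precedes $b_k$, all cards before $a_k$ go left, and all cards after $b_k$ go right.

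An $a$ card \emph{crosses} if it goes right, and a $b$ card crosses if it goes left. For $l<k$, let $\epsilon_{kl}\in\{1,0,-1\}$ be one minus the number of cards of pair $l$ that cross at step $k$.
\end{definition}

We record a legal step by the string $\sigma_k\in\{\sL,\sR\}^{2k}$ of sides taken by the cards of $D_k$, writing $\sR$ for $a_k$ and $\sL$ for $b_k$. Then $a_k$ is the first $\sR$ and $b_k$ is the last $\sL$. The possible strings are those not of the form $\sL^i\sR^{2k-i}$, and there are $\nu_k$ of them. Any such string, together with any $D_{k-1}$, determines $D_k$ and the step.

Removing the \emph{earliest} TD is the idea behind the induced evolutions of \cite{PG}. A step is an inverse riffle shuffle, an operation that also appears, along with its link to radix sorting, in the duplication--loss model of \cite{Chaudhuri}.

\begin{lemma}\label{Shuffle}
Evolutions with $n$ TDs correspond bijectively to choices of a deck $D_n$ and legal steps $n,n-1,\dots,1$, and hence to lists $(\sigma_1,\dots,\sigma_n)$. Moreover:

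i) The final word is determined by $\sigma_n$ and the final word of the evolution $(\sigma_1,\dots,\sigma_{n-1})$.

ii) For $i\le k$,
\begin{equation}\label{Mult}
m_k^{(i)}=1+\sum_{l=i}^{k-1}\epsilon_{kl}\,m_l^{(i)} .
\end{equation}
In particular, $m_k$ is one more than the value of the left pile at step $k$.
\end{lemma}

\begin{example}
The evolution in the introduction has $D_2=a_2a_1b_2b_1$. The later TD starts to the left of the connection $CB$ and ends to its right, so $\sigma_2=\sR\sL\sL\sR$. Hence $m_1=1$ and $m_2=2$. The values $2,1,-2,-1$ are the successive differences of $[1,3,4,2,1]$.
\end{example}

\begin{proof}[Proof of Lemma \ref{Shuffle}]
The earliest TD of an evolution $E$ has $a_n<b_n$ and produces the word
\[
W=0\,1\cdots(b_n-1)\ \big|\ a_n\,(a_n+1)\cdots(2n).
\]
The gaps to the left of the bar are copies of breakpoints $1,\dots,b_n-1$. Those to the right are copies of $a_n+1,\dots,2n$. Regard the letters of $W$ as distinct regions of a new reference, on which the other TDs form a history. A TD using the gap at the bar would use $a_n$ or $b_n$ again. Unique use in $E$ therefore says precisely this: for each breakpoint other than $a_n,b_n$, one of its copies is used once, and no other gap of $W$ is used.

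Send each card to the side of the bar on which its used copy lies. The available choices are exactly the legal steps. Merging across the unused gaps of $W$ gives an evolution $E'$ with $n-1$ TDs and deck $D_{n-1}$. Conversely, $\sigma_n$ determines $W$ and its division into $2n-1$ factors at the gaps to be used, and any $E'$ can be run with these factors as its regions. Thus $E\mapsto(E',\sigma_n)$ is a bijection, and we iterate.

The words of $E$ after TD $n$ come from those of $E'$ by substituting these factors, which proves i). Under the substitution, connection $k<n$ of $E'$ becomes connection $k$ of $E$. Connection $n$ occurs once for each copy of the region of $E'$ containing the bar. The cards to the left of that region form the left pile, so Lemma \ref{Jump} applied to $E'$ gives (\ref{Mult}) for $k=n$. The other cases follow by induction.
\end{proof}

Note that (\ref{Product}) is an immediate consequence. To construct evolutions with given properties, we will prescribe $D_n$ and the side taken by every card at every step. This defines all the decks, and the following criteria then show that the steps are legal.

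\begin{lemma}\label{Legal}
i) If $D_n$ begins with $a_na_{n-1}\cdots a_{n-r+1}$, finishes with $b_{n-r+1}\cdots b_{n-1}b_n$, and none of these cards ever crosses, then steps $n,\dots,n-r+1$ are legal.

ii) Let $1\le w\le n-k$. Suppose that neither card of pair $k$ crosses in steps $k+1,\dots,k+w$. Suppose also that the side taken at step $k$ by any card is taken by that card in at least one of these steps. Then step $k$ is legal.
\end{lemma}
\begin{proof}
i) Each of these pairs occupies the two ends of the deck when it is discarded.

ii) Step $k+1$ puts $a_k$ before $b_k$. A card going right at step $k$ also went right at some step $t\in(k,k+w]$. That placed it after $a_k$, and it stays after $a_k$ because $a_k$ keeps going left. Symmetrically, a card going left at step $k$ precedes $b_k$.
\end{proof}

\section{Counting Histories With Breakpoint Re-use}

Let $\N_{n,j}$ be the number of reduced histories with $n$ TDs and $j$ breakpoints, so that $\N_n=\N_{n,2n}$ and $\N_n^*=\sum_j\N_{n,j}$. We have $\N_{0,0}=1$, and $\N_{n,j}=0$ unless $0\le j\le 2n$. Define
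\[
\Phi(x)=\prod_{k\ge1}\left(\frac{x2^{-k}}{\sinh(x2^{-k})}\right)^2 .
\]

\begin{theorem}\label{Reuse}
For $n\ge1$ and $j\ge0$,
\begin{align*}
\N_{n,j}={}&\sum_{u=0}^{j+1}2^{j-u}\left[\binom ju+2\binom j{u-1}\right]\N_{n-1,j-2+u}\\
&-(j+1)\N_{n-1,j-2}-(2j+1)\N_{n-1,j-1}-j\,\N_{n-1,j}.
\end{align*}
Furthermore $\N_n^*\sim\rho\,(\ln2)^{-2n}\N_n$, where $\rho=\Phi(\tfrac12\ln2)/(2\ln2)\approx0.712$.
\end{theorem}

\begin{example}
For $j=2n$ the recursion reads $\N_n=(4^n-(2n+1))\N_{n-1}$, which is (\ref{Product}). For $n=2$ and $j=2,3,4$ it gives $3,13,11$. For $n=3$ and $j=2,\dots,6$ it gives $22,311,1112,1449,627$.
\end{example}

Let $P_n(N)$ count all histories of $n$ TDs on a reference with $N$ breakpoints. We can classify them by the set of breakpoints used. We can also classify them by the earliest TD, which copies $N-v$ regions in one of $v$ positions and leaves a word with $2N-v$ gaps. Hence, for $n\ge1$,
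\begin{equation}\label{Poly}
P_n(N)=\sum_j\N_{n,j}\binom Nj=\sum_{v=1}^{N-1}v\,P_{n-1}(2N-v).
\end{equation}

\begin{lemma}\label{Sandwich}
Let $\alpha_n=\N_n/(2n)!$.

i) For $N\ge1$ we have $\alpha_n(N-1)^{2n}\le P_n(N)\le\alpha_n(N+1)^{2n}$.

ii) If $n\to\infty$ and $n/N\to x\in(0,\infty)$, then $P_n(N)/(\alpha_nN^{2n})\to\Phi(x)$.
\end{lemma}
\begin{proof}
i) This is trivial for $n=0$. Put $p=2n-2$. Direct integration gives $\alpha_{n-1}\int_0^yu(2y-u)^p\,du=\alpha_ny^{2n}$. For $1\le v\le N-1$ we have
\[
v(2N-v-1)^p\ge\int_{v-1}^{v}u(2N-2-u)^p\,du,\qquad
v(2N-v+1)^p\le\int_v^{v+1}u(2N+2-u)^p\,du .
\]
Both bounds now follow from (\ref{Poly}) by induction, taking $y=N-1$ and $y=N+1$.

ii) Fix $K$ and now put $p=2(n-K)$. Apply (\ref{Poly}) $K$ times and then i). This places $P_n(N)$ between the two values, for $\theta=\pm1$, of
\[
\alpha_{n-K}(2^KN)^p\sum v_1\cdots v_K\left(1+\frac{\theta2^{-K}-\sum_k2^{-k}v_k}{N}\right)^p .
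\]
The sum runs over a set of positive integer vectors containing $\{1,\dots,N-1\}^K$, and the bracket is non-negative. Using $1+z\le e^z$ and dominated convergence, the sum tends to
\[
e^{2x\theta2^{-K}}\prod_{k=1}^K\sum_{v\ge1}ve^{-2x2^{-k}v}
=e^{2x\theta2^{-K}}\prod_{k=1}^K\frac1{4\sinh^2(x2^{-k})}.
\]
Also $\alpha_n/\alpha_{n-K}\sim4^{nK-K(K-1)/2}(2n)^{-2K}$. Every limit point of $P_n(N)/(\alpha_nN^{2n})$ is therefore within a factor $e^{2x2^{-K}}$ of the product of the first $K$ factors of $\Phi(x)$. Let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Reuse}]
Summing over $1\le v\le2N$ and subtracting the terms with $v\ge N$ gives
\[
\sum_{v=1}^{N-1}v\binom{2N-v}{i}=\binom{2N+1}{i+2}-\binom{N+1}{i+2}-N\binom{N+1}{i+1}.
\]
Since $(1+z)^{2N+1}=(1+z)(1+z(2+z))^N$, the first term on the right is
\[
\sum_j\binom Nj\,[z^{i+2-j}](1+z)(2+z)^j .
\]
The two subtracted terms add up to $(i+3)\binom N{i+2}+(2i+3)\binom N{i+1}+i\binom Ni$. Comparing coefficients of $\binom Nj$ in (\ref{Poly}) gives the recursion.

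Next, $\sum_N\binom Nj2^{-N-1}=1$ for every $j$, so $\N_n^*=\sum_N2^{-N-1}P_n(N)$. Comparison with the gamma integral gives
\[
\sum_N2^{-N-1}N^{2n}\sim\frac{(2n)!}{2(\ln2)^{2n+1}},
\]
and the terms with $|N-2n/\ln2|>n^{2/3}$ contribute a vanishing proportion. They remain negligible when $N^{2n}$ is replaced by $(N+1)^{2n}$. We apply Lemma \ref{Sandwich}i to these terms, and Lemma \ref{Sandwich}ii with $x=\frac12\ln2$ to the others.
\end{proof}

Re-use changes our other counts by at most an exponential factor. The remaining entries in the last column of Table \ref{Results} will therefore follow from those beside them.

\begin{lemma}\label{Pad}
If $\mathcal X$ is any of $\mathcal S,\mathcal L,\mathcal G,\mathcal C$, then $\mathcal X_n\le\mathcal X_n^*\le4^n\mathcal X_n$.
\end{lemma}
\begin{proof}
Evolutions are reduced histories, which gives the first inequality. Given a reduced history $H$, replace each region $p\ne0,N$ by a block $p_{-n}\cdots p_0\cdots p_n$. Call $0$, $N$ and the letters $p_0$ \emph{cores}. If TD $k$ of $H$ runs from an occurrence of $p$ to one of $q$, let the new TD $k$ run from the corresponding $p_{-(k-1)}$ to the corresponding $q_{k-1}$. This is possible because, inductively, just before TD $k$ every occurrence of $p_0$ lies in an intact factor $p_{-k}\cdots p_k$.

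The $2n$ breakpoints now used are distinct, so merging gives an evolution $E$. As $H$ is reduced, the cores lie in different regions of $E$. There are at most $4^n$ possibilities for the set of regions containing a core. Given this set, the words and CNVs of $H$ are obtained from those of $E$ by deleting the other regions. A connection of $E$ with start $a$ and end $b$ gives the adjacent pair in $H$ formed by the last core before $b$ and the first core after $a$, and every connection of $H$ arises in this way. So each TD-Graph of $E$ determines that of $H$ as well.
\end{proof}

\section{Counting Final Sequences}

From here on we work with evolutions. Two of them can finish at the same word: both $ABBCDDE$ and $ABCBCDCDE$ arise from two TDs performed in either order. Thus $\mathcal S_2\le9$, whereas $\N_2=11$. Such coincidences turn out to cost only a constant factor.

\begin{theorem}\label{Sequences}
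The ratio $\mathcal S_n/\N_n$ is non-increasing, and its limit $\gamma$ satisfies $0<\gamma\le9/11$.
\end{theorem}

An \emph{overlap} is a word $ZZz$, where $Z$ is non-empty and $z$ is its first letter.

\begin{lemma}\label{Overlap}
No word in an evolution contains an overlap.
\end{lemma}
\begin{proof}
We claim that between any two occurrences of a connection there is a more recent connection. This survives a step $UXV\to UXXV$. Indeed, two occurrences either lie on opposite sides of the new connection, or lie together in $UX$ or in $XV$, and these are factors of the previous word.

Now $Zz$ returns to its first letter, so it contains a connection. Every connection in $ZZz$ occurs there at least twice. The most recent of them contradicts the claim.
\end{proof}

Call an evolution \emph{chained} if, for each $k<n$, TD $k$ copies connection $k+1$. By (\ref{Mult}) this means that $\epsilon_{k+1,k}=1$.

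\begin{lemma}\label{Chained}
A chained evolution shares its final word with no other evolution.
\end{lemma}
\begin{proof}
Let $E$ be chained, and suppose an evolution $F$ has the same word as $E$ just after TD $i$. As $E$ is chained, exactly one connection occurs just once in this word. So TD $i$ of $E$ and TD $i$ of $F$ create squares centred on the same gap.

Suppose these squares are $XX$ and $YY$, in some order, with $X$ shorter than $Y$. Then $Y=ZX=XZ'$ for non-empty $Z,Z'$. Undoing the duplication of $X$ turns $YY$ into $ZXZ'=ZZX$. As $X$ and $Z$ both begin with the first letter of $Y$, this contradicts Lemma \ref{Overlap}. So the two TDs coincide, and so do the words preceding them. We apply this for $i=1,\dots,n$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sequences}]
Lemma \ref{Shuffle}i gives $\mathcal S_n\le\nu_n\mathcal S_{n-1}$, so the ratio is non-increasing and $\gamma\le9/11$. It remains to show that a positive proportion of evolutions are chained.

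Choose the strings $\sigma_k$ uniformly and independently. If $\sigma_{k+1}$ has $i\ge1$ letters $\sL$, the left pile at step $k+1$ consists of the first $i-1$ cards of $D_k$. So $a_k$ crosses at that step exactly when $\sigma_k$ begins with $\sL^{i-1}$. The number of such pairs $(\sigma_k,\sigma_{k+1})$ is at most
\[
\sum_i\binom{2k+2}{i}2^{2k-i+1}=\tfrac12\,9^{k+1}.
\]
The same holds for $b_k$, with final runs of $\sR$. Hence $\epsilon_{k+1,k}\ne1$ has probability at most $9^{k+1}/(\nu_k\nu_{k+1})=O((9/16)^k)$.

Choose $K$ so that these bounds sum to at most $\frac12$ over $k\ge K$, and fix $\sigma_k=\sR^k\sL^k$ for $k\le K$. Then $\epsilon_{k+1,k}=1$ for $k<K$. The bound for $k=K$ remains valid, because this $\sigma_K$ has no initial $\sL$ and no final $\sR$. The bounds for $k>K$ are unaffected. For $n\ge K$ there are thus at least $\N_n/(2\N_K)$ chained evolutions, and Lemma \ref{Chained} gives $\gamma\ge1/(2\N_K)$.
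\end{proof}

\section{Counting Lists of TD-Graphs}

At each step a pair of cards can be distributed in four ways, but (\ref{Mult}) sees only the three values of $\epsilon_{kl}$. This changes the base of the growth rate.

\begin{theorem}\label{Lists}
Let $r=\lceil6\ln n\rceil$. For large $n$,
\[
\tfrac12\,3^{\binom{n-r}2}\le\mathcal L_n\le(2n)!\,3^{\binom n2}.
\]
In particular $\mathcal L_n=3^{n^2/2+O(n\log n)}$.
\end{theorem}
\begin{proof}
By (\ref{Mult}) and Lemma \ref{Jump}, the deck $D_n$ and the array $(\epsilon_{kl})$ determine the list of graphs. This gives the upper bound. Conversely, the list shows when each connection appears, and its CNVs give all the $m_k^{(i)}$. As $m_i^{(i)}=1$, Equation (\ref{Mult}) then yields $\epsilon_{k,k-1},\epsilon_{k,k-2},\dots$ in turn. So it is enough to realize many arrays.

Take $D_n=a_n\cdots a_1b_1\cdots b_n$. Call step $k$ \emph{free} for pair $l$ if $k>l+r$. At free steps choose $\epsilon_{kl}$ uniformly and independently, and at the others put $\epsilon_{kl}=1$. There are $\binom{n-r}2$ free entries. When $\epsilon_{kl}=0$, send both cards left. At its free steps a given card chooses sides independently, and each side has probability at most $2/3$. The probability that some card takes the same side at $r$ consecutive free steps is therefore at most $4n^2(2/3)^r<\frac12$.

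Suppose that no card does so. Steps $k>n-r$ are legal by Lemma \ref{Legal}i. For $k\le n-r$ we use Lemma \ref{Legal}ii with $w=r$, noting that pair $k$ does not cross in steps $k+1,\dots,k+r$. Consider a card of pair $l<k$. If step $k+1$ is free for it, so are all these $r$ steps, and it takes both sides in them. Otherwise it takes the same side at steps $k+1$ and $k$. All steps are thus legal for at least half of the arrays.
\end{proof}

\section{The Size of Copy Number Space}

We now come to the data that an experiment provides. Our main result is the following, with $Q_n$ as in (\ref{Q}).

\begin{theorem}\label{Main}
There are constants $c,C>0$ such that, for all $n\ge1$,
\[
c\,n^{-10}Q_n\le\mathcal C_n\le\mathcal G_n\le C\,Q_n .
\]
\end{theorem}

We may assume that $n$ is large. Put
\[
\ell=\lceil\log_2n\rceil,\qquad B_n=\frac1{(n-\ell)!}\prod_{k=\ell+1}^n2^k .
\]
We have $(2n)!/n!\sim\sqrt2\,(4n/e)^n$ and $n!/(n-\ell)!\sim n^\ell$, while $n^\ell2^{-\ell(\ell+1)/2}=\Theta(n^{(\log_2n-1)/2})$. Hence
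\begin{equation}\label{BQ}
(2n)!\,B_n=\Theta(Q_n).
\end{equation}
Let $s_k=1+m_1+\dots+m_k$, and let $d_k\ge0$ be the total weight of the cards that cross at step $k$. Lemma \ref{Shuffle}ii says that
\begin{equation}\label{Def}
s_0=1,\qquad m_k=s_{k-1}-d_k,\qquad s_k=2s_{k-1}-d_k .
\end{equation}
So $s_{k-1}<s_k\le2s_{k-1}$, which makes $(s_k)$ a \emph{tournament sequence}. Cook and Kleber \cite{CK} counted these to within a factor $e^{O(\log^2n)}$. We need more precision, and will show that there are $O(B_n)$ of them. The harder task is to show that a positive proportion of them occur with very many different decks.

\subsection{A Motivating Example}

Suppose we want weights $(m_1,m_2,m_3)=(1,2,3)$ and deck $a_3b_1a_2a_1b_2b_3$, that is, the CNV $[1,4,3,5,6,4,1]$. Then $d_3=1$ and $d_2=0$, so exactly one card of pair $1$ must cross at step $3$. If $b_1$ crosses, then $D_2=b_1a_2a_1b_2$, and $b_1$ is forced to cross again, contrary to $d_2=0$. If $a_1$ crosses, then $D_2=a_2b_1a_1b_2$, and we can finish legally.

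Each weight is thus available on two cards, and the choice between them decides whether later steps are legal. In general we will move the cards of one type so as to secure legality, and use those of the other type to make up the total $d_k$.

\subsection{Steady Sequences}

\begin{definition}\label{Steady}
A sequence of integers $d_1,\dots,d_n$, with $m_k$ and $s_k$ defined by (\ref{Def}), is \emph{steady} if:

i) $0\le d_k\le s_{k-1}/100$ for all $k$.

ii) For every $k\le n-5$ there is a $w\le n-k$ such that $d_t<m_k$ for all $t\in(k,k+w]$, and each residue class modulo $4$ contains a $t\in(k,k+w]$ with $d_t\ge3d_k$.
\end{definition}

Condition i) alone implies
\begin{equation}\label{Growth}
s_k\ge1.99\,s_{k-1},\qquad s_k\le3m_k,\qquad m_{k+1}>m_k,\qquad s_{t-1}\le2^{t-k+1}m_k\quad(t>k).
\end{equation}
From the last of these and i),
\begin{equation}\label{Five}
d_t<m_k\quad\text{whenever }k<t\le k+5 .
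\end{equation}

\begin{lemma}\label{Realize}
Let $(d_k)$ be steady, and let $D_n$ be any deck beginning with $a_n\cdots a_{n-4}$ and finishing with $b_{n-4}\cdots b_n$. Then some evolution has deck $D_n$ and weights $m_1,\dots,m_n$.
\end{lemma}
\begin{proof}
Since $m_i\le s_{i-1}$ for all $i$, induction shows that every integer in $[0,s_{t-1}-1]$ is the sum of a subset of $m_1,\dots,m_{t-1}$. Let $h_t\in\{0,\dots,t-1\}$ be the largest index with $m_1+\dots+m_{h_t}\le d_t$. At step $t$ we prescribe the cards of one type as follows:
\begin{center}
\begin{tabular}{ll}
$t\equiv0\pmod4$: & no $a$ card crosses;\\
$t\equiv1\pmod4$: & $a_i$ crosses exactly when $i\le h_t$;\\
$t\equiv2\pmod4$: & no $b$ card crosses;\\
$t\equiv3\pmod4$: & $b_i$ crosses exactly when $i\le h_t$.
\end{tabular}
\end{center}
The weight still needed to reach $d_t$ lies in $[0,s_{t-1}-1]$. We let a set of cards of the other type with exactly that weight cross. Note that a card heavier than $d_t$ cannot cross at step $t$.

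By (\ref{Five}) the five outer pairs never cross, so steps $n,\dots,n-4$ are legal by Lemma \ref{Legal}i. Let $k\le n-5$, and take $w$ from Definition \ref{Steady}ii. Pair $k$ is too heavy to cross in steps $k+1,\dots,k+w$. Consider a card $a_i$ with $i<k$.

{\bf Case I}: $a_i$ goes left at step $k$. It also goes left at any step $t\equiv0$ in $(k,k+w]$.

{\bf Case II}: $a_i$ goes right at step $k$. Then $m_i\le d_k$. Choose $t\equiv1$ in $(k,k+w]$ with $d_t\ge3d_k$. By (\ref{Growth}), $s_i\le3m_i\le d_t$. So $i\le h_t$, and $a_i$ goes right at step $t$.

The residues $2$ and $3$ deal with $b_i$ in the same way. Step $k$ is therefore legal by Lemma \ref{Legal}ii. Lemma \ref{Shuffle} now gives an evolution, and its weights are the prescribed ones by (\ref{Def}) and induction on $k$.
\end{proof}

\begin{lemma}\label{Many}
There are $\Omega(B_n)$ steady sequences of length $n$.
\end{lemma}
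\begin{proof}
We construct a random sequence that is steady with probability bounded below, and that takes no single value with probability above $1/B_n$.

Write $j_k=n-k+1$. For $k\le\ell$ put $\delta_k=0$. For $k>\ell$ choose $\delta_k\in[0,2)$ independently, with $\Pr(\delta_k>y)=(1-y/2)^{j_k}$. Define $d_k=\lfloor\delta_ks_{k-1}\rfloor$ recursively, so that $s_\ell=2^\ell$. The density of $\delta_k$ is non-increasing, so any given sequence has probability at most
\[
\prod_{k=\ell+1}^n\frac{j_k}{2s_{k-1}}\left(1-\frac{d_k}{2s_{k-1}}\right)^{j_k-1}
=\prod_{k=\ell+1}^n\frac{j_k\,s_k^{\,j_k-1}}{(2s_{k-1})^{j_k}}
=\frac{(n-\ell)!}{2^{\binom{n-\ell+1}2}\,s_\ell^{\,n-\ell}}=\frac1{B_n}.
\]
Here the product telescopes because $j_{k+1}=j_k-1$.

Let $w(j)=\lfloor\frac12\log_2j\rfloor$. Fix an integer $J\ge110$ such that for all $j>J$,
\begin{equation}\label{J}
32\le w(j)\le\frac j2,\qquad \frac{12\ln j}{j}<2^{-w(j)-1},\qquad 1.99^{\,w(j)-32}\,j^{-5/4}\ge\frac{18\ln j}{j}.
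\end{equation}
This is possible because $2^{w(j)}\le j^{1/2}$ and $1.99^{w(j)}\ge j^{0.49}/2$. Take $n>J+\ell$, and consider the following conditions for $k>\ell$, where $j=j_k$ and $w=w(j)$.
\begin{itemize}
\item[(A)] If $j\le J$, then $1/J\le\delta_k\le1.1/J$.
\item[(B)] If $j>J$, then $\delta_k\le6\ln j/j$.
\item[(C)] If $j>J$, each residue class modulo $4$ contains a $t\in(k+w-32,k+w]$ with $\delta_t\ge j^{-5/4}$.
\end{itemize}
The probability that (A) holds for all $k$ is positive and does not depend on $n$. We condition on this event, which leaves the $\delta_k$ independent.

For a given $k$, (B) fails with probability at most $j^{-3}$. In (C), an index $t$ with $j_t\le J$ has $\delta_t\ge1/J>j^{-5/4}$. Any other has $\Pr(\delta_t<j^{-5/4})\le j_t\,j^{-5/4}\le j^{-1/4}$. Each class offers eight indices, so (C) fails with probability at most $4j^{-2}$. As $\sum_{j>J}5j^{-2}<\frac12$, all the conditions hold together with probability bounded below independently of $n$.

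Assume that they hold. Every $\delta_k$ is then at most $1/100$, which gives Definition \ref{Steady}i, and hence (\ref{Growth}) and (\ref{Five}). We check Definition \ref{Steady}ii for $k\le n-5$. Note that $\delta_ts_{t-1}\ge3\delta_ks_{k-1}$ implies $d_t\ge3d_k$.

{\bf Case I} ($k\le\ell$). Here $d_k=0$, so $w=5$ works by (\ref{Five}).

{\bf Case II} ($j_k\le J$). We again take $w=5$ and use (\ref{Five}). For $t=k+2,\dots,k+5$, condition (A) gives $\delta_ts_{t-1}\ge(1.99^2/1.1)\,\delta_ks_{k-1}\ge3\delta_ks_{k-1}$.

{\bf Case III} ($k>\ell$ and $j=j_k>J$). Take $w=w(j)$. Each $t\in(k,k+w]$ has $j_t\ge j/2$, so (A) or (B) gives $\delta_t\le12\ln j/j<2^{-w-1}$. Then $d_t<m_k$ by (\ref{Growth}). For the four indices $t$ supplied by (C), we use (\ref{Growth}), (\ref{J}) and (B) to obtain
\[
\delta_ts_{t-1}\ge j^{-5/4}\,1.99^{\,w-32}s_{k-1}\ge\frac{18\ln j}{j}\,s_{k-1}\ge3\delta_ks_{k-1}.\qedhere
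\]
\end{proof}

\subsection{Proving the Main Result}

\begin{proof}[Proof of Theorem \ref{Main}]
By Lemma \ref{Realize}, each steady sequence is realized with $(2n-10)!$ decks. Its weights are strictly increasing, so by Lemma \ref{Jump} the CNV determines both the weights and the deck. Lemma \ref{Many} and (\ref{BQ}) now give
\[
\mathcal C_n=\Omega\big((2n-10)!\,B_n\big)=\Omega(n^{-10}Q_n).
\]

A TD-Graph includes its CNV, so $\mathcal C_n\le\mathcal G_n$. The final TD-Graph is determined by the deck and the sequence $(d_k)$. By (\ref{BQ}) it remains to show that only $O(B_n)$ such sequences occur.

From (\ref{Def}) we have $\sum_kd_k2^{-k}=1-s_n2^{-n}<1$. Fix $d_1,\dots,d_\ell$ and put $y=\sum_{k\le\ell}d_k2^{-k}$. To each continuation attach the box $\prod_{k>\ell}[d_k2^{-k},(d_k+1)2^{-k})$. These boxes are disjoint, and they lie in the simplex of non-negative vectors with sum at most $1-y+2^{-\ell}$. Comparing volumes, the number of continuations is at most
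\[
B_n(1-y+2^{-\ell})^{n-\ell}\le e\,B_n\,e^{-(n-\ell)y}.
\]
We sum this over all $d_1,\dots,d_\ell\ge0$. As $n-\ell\ge2^{\ell-2}$ for large $n$, the total is at most
\[
e\,B_n\prod_{k=1}^{\ell}\left(1-e^{-(n-\ell)2^{-k}}\right)^{-1}\le e\,B_n\prod_{i\ge0}\left(1-e^{-2^{i-2}}\right)^{-1}=O(B_n).\qedhere
\]
\end{proof}

\section{Recognizing Copy Number Vectors}

The last of the three problems from \cite{PG} has a negative answer, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{NP}
It is NP-complete to decide whether a vector of positive integers, written in binary, is the final CNV of an evolution.
\end{theorem}

In this section we identify a deck with its list of values, and call it \emph{realizable} if it comes from an evolution. By Lemma \ref{Jump}, a vector is a final CNV exactly when it begins with $1$ and its successive differences form a realizable deck. We use three facts.
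\begin{itemize}
\item[(a)] A non-empty deck is realizable if and only if there is a legal step that discards a card $m>0$ and a later card $-m$, has a left pile of value $m-1$, and produces a realizable deck. This is Lemma \ref{Shuffle}.
\item[(b)] In a realizable deck, each positive value is at most one more than the sum of the other positive values. This follows from (\ref{Def}).
\item[(c)] A concatenation of realizable decks is realizable, since the evolutions can be run on separate stretches of one reference.
\end{itemize}
Call a deck \emph{sorted} if its positive cards all precede its negative cards.

\begin{lemma}\label{Sorted}
Given positive integers $x_1,\dots,x_r$, we can construct in polynomial time a sorted realizable deck consisting of the pairs $\pm x_i$ and further pairs whose weights are powers of two.
\end{lemma}
\begin{proof}
Every sorted arrangement of $\pm1,\pm2,\pm4,\dots,\pm2^{q-1}$ is realizable by (a), as we can repeatedly discard the heaviest pair with no card crossing. Given $x$, take the least $q$ with $2^q\ge x$, and such an arrangement $Y$ whose negative part begins with cards of total weight $2^q-x$. Then $Y$ has an initial segment of value $x-1$, so $(x,Y,-x)$ is realizable.

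It remains to combine these decks. Let $(Y_+,Y_-)$ and $(Z_+,Z_-)$ be sorted realizable decks, divided by sign. The sorted deck $(1,Y_+,Z_+,Y_-,Z_-,-1)$ is realizable by (a) and (c), with $(Y_+,Y_-)$ as the left pile.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NP}]
The list of steps in (a) is a certificate, so the problem is in NP. We reduce from Exact Cover by $3$-Sets, which is NP-complete \cite{GJ}. Here we are given $3$-element sets $S_1,\dots,S_r$ with union $\{1,\dots,u\}$, and asked whether some of them partition it.

Let $\beta$ be the least power of two above $2r$, and put $x_i=\sum_{v\in S_i}\beta^v$ and $\tau=\sum_{v=1}^u\beta^v$. Then $\tau\le\sum_ix_i$, and no $x_i$ is a power of two. No carries can occur in base $\beta$, so an exact cover exists if and only if
\begin{equation}\label{Cover}
\sum_ic_ix_i=\tau\quad\text{for some }c_1,\dots,c_r\in\{0,1,2\}.
\end{equation}
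Let $D$ be the deck from Lemma \ref{Sorted}, and $T$ the sum of its positive values. Let $I_+$ and $I_-$ list its cards $x_i$ and $-x_i$, and let $F_+$ and $F_-$ list its other positive and negative cards.

\medskip\noindent{\bf Adding Guards}\medskip

Number the positions of $D$ from $0$, using $K=\lceil\log_2|D|\rceil$ binary digits. Let $\Lambda_1=\Lambda_2$ be the set of positive cards. For $1\le i\le K$, let $\Lambda_{i+2}$ be the set of cards whose $i^{th}$ most significant digit is $0$. Define \emph{guards}
\[
g_i=1+g_1+\dots+g_{i-1}+(\text{total value of }\Lambda_i),\qquad1\le i\le K+2,
\]
and let $G$ be their sum. Then $g_1=T+1$ and $g_2=2T+2$. Every $\Lambda_i$ has value at least $-T$, so every guard exceeds $T$. Write
\[
\langle Y\rangle=(g_{K+2},\dots,g_1,\;Y,\;-g_1,\dots,-g_{K+2}).
\]
We claim that $\langle Y\rangle$ is realizable for \emph{every} arrangement $Y$ of the cards of $D$. Discard the guards from the outside in. When discarding $\pm g_i$, send left the remaining positive guards and the cards of $\Lambda_i$. Each step is legal, with a left pile of the value required by (a). Together the steps perform a radix sort, which turns $Y$ into $D$; the last two leave $D$ unchanged because it is sorted. This proves the claim.

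\medskip\noindent{\bf Completing the Reduction}\medskip

Put $M=1+G+\sum_ix_i-\tau\ge1+G$, and consider the deck
\[
\Delta=\langle F_-,\,F_+,\,M,\,I_-,\,I_+,\,-M\rangle .
\]
It can be computed in polynomial time, and the corresponding vector is positive because $G>T$.

Suppose $\Delta$ is realizable, and consider the pair discarded first. Its weight cannot be at most $T$, because no positive card of such a weight is followed by its negative. It cannot be a pair of guards $\pm g_i$, because (b) applied to the resulting deck would give $M\le1+G-g_i+T<1+G$. So it is $\pm M$. The left pile then consists of the positive guards, all of $F_-$ and $F_+$, and some cards of $I_-$ and $I_+$. If $c_i$ cards of the pair $\pm x_i$ cross, its value is $G+\sum_i(1-c_i)x_i$. This must equal $M-1$, which is (\ref{Cover}).

Conversely, a solution of (\ref{Cover}) gives a legal step discarding $\pm M$, with a left pile of value $M-1$. The resulting deck has the form $\langle Y\rangle$ and so is realizable. Hence $\Delta$ is realizable.
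\end{proof}

\section{Conclusions}

The size of TD space depends on what is observed. Histories and final sequences grow like $4^{n^2/2}$, lists of TD-Graphs like $3^{n^2/2}$, and final TD-Graphs and CNVs like $2^{n^2/2}$. These leading orders hold whether or not breakpoints are re-used. Under unique use, the final sequence identifies the whole history for a positive proportion of evolutions. In contrast, a TD-Graph is on average compatible with $2^{n^2/2-O(n\log n)}$ different sequences, and adding connections to copy numbers multiplies the number of distinguishable outcomes by only $O(n^{10})$.

Our counts of outcomes are asymptotic rather than exact. We have not found the value of $\gamma$, and we do not know the correct power of $n$ in Theorem \ref{Main}. The constants in these proofs have not been optimized, and the lower bounds say little for small $n$.

The reduction in Theorem \ref{NP} uses exponentially large copy numbers. Whether recognition remains hard when the copy numbers are bounded by a polynomial in $n$ is left open.

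\begin{thebibliography}{99}
\bibitem{Gascuel} Gascuel O, Hendy MD, Jean-Marie A, McLachlan R, 2003, The combinatorics of tandem duplication trees, \emph{Syst. Biol.}, {\bf 52(1)}, 110--118.
\bibitem{Yang} Yang J, Zhang L, 2004, On counting tandem duplication trees, \emph{Mol. Biol. Evol.}, {\bf 21(6)}, 1160--1163.
\bibitem{PG} Penso-Dolfin L, Greenman CD, 2014, The combinatorics of tandem duplication, arXiv:1402.0104.
\bibitem{GPW} Greenman CD, Penso-Dolfin L, Wu T, 2020, The complexity of genome rearrangement combinatorics under the infinite sites model, \emph{J. Theor. Biol.}, {\bf 501}, 110335.
\bibitem{Qingge} Qingge L, He X, Liu Z, Zhu B, 2018, On the minimum copy number generation problem in cancer genomics, \emph{Proc. ACM-BCB 2018}.
\bibitem{LZZ1} Lafond M, Zhu B, Zou P, 2019, The tandem duplication distance is NP-hard, arXiv:1906.05266.
\bibitem{LZZ2} Lafond M, Zhu B, Zou P, 2020, Genomic problems involving copy number profiles: complexity and algorithms, arXiv:2002.04778.
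\bibitem{Chaudhuri} Chaudhuri K, Chen K, Mihaescu R, Rao S, 2006, On the tandem duplication-random loss model of genome rearrangement, \emph{Proc. SODA 2006}, 564--570.
\bibitem{CK} Cook M, Kleber M, 2000, Tournament sequences and Meeussen sequences, \emph{Electron. J. Combin.}, {\bf 7}, R44; arXiv:math/0002220.
\bibitem{GJ} Garey MR, Johnson DS, 1979, \emph{Computers and Intractability}, W. H. Freeman.
\end{thebibliography}

\end{document}
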